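\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Dilation Theorem for Analytic Algebras of Outer Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contractive representations of commutative logmodular algebras have recently been shown to be completely contractive. We prove the same for weak* continuous representations of a class of noncommutative logmodular algebras whose diagonal may be trivial. The class contains $H^\infty(\alpha)$ for every outer flow $\alpha$ with full Connes spectrum on a II$_1$ factor with separable predual, and in particular for every weakly mixing flow. This is deduced from a dilation theorem for finite subdiagonal algebras with a Dixmier type averaging property.
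\end{abstract}

\maketitle

\section{Introduction}

By the dilation theorem of Sz.-Nagy, every contractive representation of the disc algebra is completely contractive. Paulsen and Raghupathi \cite{PR2}, continuing work of Foia\c{s} and Suciu, asked whether this holds for logmodular subalgebras of C*-algebras. Very recently, Dritschel, Jury and McCullough \cite{DJM} proved that a contractive representation of such an algebra has a positive extension. That settles the commutative case. In the noncommutative case positivity is weaker than complete positivity, and they leave the question open \cite[Remark 7.2]{DJM}. The standard noncommutative logmodular algebras are Arveson's finite subdiagonal algebras \cite{Ar}. Dilation theorems are known for several related classes, among them nonselfadjoint crossed products \cite{MM} and, for weak* continuous representations, nest algebras \cite{PPW} and certain triangular subalgebras of hyperfinite algebras \cite{MS}. Their proofs rest on a grading or on matrix units. Neither tool is available for the analytic algebra $H^\infty(\alpha)$ of a weakly mixing flow, since its diagonal is $\bb C1$ and the flow has only scalar eigenoperators.

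We answer the question affirmatively for the weak* continuous representations of $H^\infty(\alpha)$ whenever $\alpha$ is a trace preserving flow with central bicentralizer. By a theorem of Houdayer and Marrakchi \cite{HM}, this covers all outer flows with full Connes spectrum on II$_1$ factors with separable predual. We do not settle the question for arbitrary finite subdiagonal algebras, or for representations that are not weak* continuous. The proof repeatedly replaces an analytic row by an outer factor and removes the constant term, as in the unwinding series for scalar functions \cite{CS}. A row has no invertible outer factor, so each step requires a perturbation, which costs a multiple of $\epsilon^2$. Szeg\H{o}'s formula shows that the constant term gains much more than this, provided that the row is not concentrated on a projection of small trace. The bicentralizer is used to prevent such concentration.

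\section{Dilation Results}

Let $\cl M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $\cl A\subseteq\cl M$ be a {\bf finite subdiagonal algebra}. This means that $\cl A$ is a weak* closed unital subalgebra, that $\cl A+\cl A^*$ is weak* dense in $\cl M$, and that the $\tau$-preserving expectation $E$ onto $\cl D=\cl A\cap\cl A^*$ is multiplicative on $\cl A$. Put $\cl A_0=\cl A\cap\ker E$, and let $H^2$ and $H^2_0$ be the closures of $\cl A$ and $\cl A_0$ in $L^2(\cl M)$. Then $L^2(\cl M)=H^2_0\oplus (H^2)^*$. We write $R$ for the orthogonal projection onto $H_0^2$.

Linear maps are applied to matrices entrywise. We let $\Tr$ be the trace on $M_n(\cl M)$ given by $\Tr(y)=\sum_j\tau(y_{jj})$. For a rectangular matrix $y$ we put $\|y\|_p=(\Tr|y|^p)^{1/p}$, and $y_k$ denotes its $k$-th row. The algebras $\cl A^*$ and $M_n(\cl A)$ are again finite subdiagonal algebras, and all of these are maximal by \cite{Ex}. We use three known facts.

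\begin{itemize}
\item[(A)] Every positive invertible element of $M_n(\cl M)$ has the form $o^*o$ with $o,o^{-1}\in M_n(\cl A)$ \cite{Ar}.
\item[(B)] If $o,o^{-1}\in M_n(\cl A)$, then $\Tr\log|E(o)|=\Tr\log|o|$ \cite{Ar,La}.
\item[(C)] There is a constant $c$ such that $\|R(y)\|_4\le c\|y\|_4$ for matrices $y$ of all sizes over $L^4(\cl M)$ \cite{MW,Ra}.
\end{itemize}

To obtain one constant for all sizes in (C), apply the cited theorem to $\bigoplus_m M_m(\cl A)$. Since $\cl A+\cl A^*$ is dense in $L^4(\cl M)$, (C) also shows that $R(y)$ is an $L^4$-limit of matrices over $\cl A_0$.

We begin with a known uniqueness property of $\tau$, whose short proof goes back to Hoffman \cite{Ho}.

\begin{lemma}\label{unique}
A state $s$ on $\cl M$ that agrees with $\tau$ on $\cl A$ is equal to $\tau$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.1]{PR1}, two states $s_1,s_2$ coincide if $s_1(p)s_2(p^{-1})\ge1$ for all positive invertible $p$. Write $p=a^*a$ as in (A), and put $a_0=a-E(a)$. Since $|E(a)|^2\in\cl D$ and $E(a)^*a_0\in\cl A_0$, we have
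$$s(p)=\|E(a)\|_2^2+s(a_0^*a_0)\ge\|E(a)\|_2^2.$$
Also $\tau(p^{-1})=\|a^{-1}\|_2^2\ge\|E(a)^{-1}\|_2^2$. The Cauchy--Schwarz inequality gives $s(p)\tau(p^{-1})\ge1$.
\end{proof}

Until Theorem \ref{main}, $\pi:\cl A\to B(\cl H)$ denotes a weak* continuous, unital, contractive homomorphism. A positive extension of $\pi$ exists by \cite{DJM}. We construct one directly, because we need more information about it.

\begin{prop}\label{bounded}
The map $\pi$ extends to a normal unital positive map $\Phi:\cl M\to B(\cl H)$. Moreover, there is a dense subspace $\cl H_0\subseteq\cl H$ such that for each $\xi\in\cl H_0$ the functional $\langle\Phi(\cdot)\xi,\xi\rangle$ is dominated by a multiple of $\tau$.
\end{prop}

\begin{proof}
Since $\pi$ is a unital contraction, $\Phi_0(a+b^*)=\pi(a)+\pi(b)^*$ is a well defined positive map on $\cl A+\cl A^*$ \cite[Proposition 2.12]{Pa}. Let $\cl H_0$ be the set of $\xi$ for which $t\tau-\langle\Phi_0(\cdot)\xi,\xi\rangle$ is positive on $\cl A+\cl A^*$ for some $t>0$. This is a linear subspace.

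To see that it is dense, fix $\xi\in\cl H$ and $\delta>0$. Put
$$\cl C=\{g\in\cl A:\re g\ge0,\ \tau(\re g)\le\delta\},\qquad
\Psi(\eta,g)=\|\xi-\eta\|^2+\re\langle\pi(g)\eta,\eta\rangle,$$
where $\|\eta\|\le\|\xi\|$ and $g\in\cl C$. Put also
$$\beta(\delta)=\sup\{|\langle\pi(1-a)\xi,\xi\rangle| : a\in\cl A,\ \|a\|\le1,\ \|1-a\|_2^2\le2\delta\}.$$
Weak* continuity gives $\beta(\delta)\to0$ as $\delta\to0$.

Let $g\in\cl C$. Subtracting $iE(\im g)$ from $g$ does not change $\Psi(\cdot,g)$, so we may suppose that $E(g)\ge0$. Then $a=(1+g)^{-1}=\int_0^\infty e^{-t(1+g)}dt$ is a contraction in $\cl A$, and $\tau(a)=\tau((1+E(g))^{-1})\ge1-\delta$. Hence $\|1-a\|_2^2\le2\delta$. For $\eta=\pi(a)\xi$ we have $\pi(g)\eta=\xi-\eta$, and therefore
$$\Psi(\eta,g)=\re\langle\xi-\eta,\xi\rangle\le\beta(\delta).$$
The function $\Psi$ is affine in $g$. It is convex and weakly lower semicontinuous in $\eta$, which ranges over a weakly compact ball. By the minimax theorem \cite{Fa}, a single $\eta$ satisfies $\Psi(\eta,g)\le\beta(\delta)$ for all $g\in\cl C$. Taking $g=0$ gives $\|\xi-\eta\|^2\le\beta(\delta)$. Every positive element of $\cl A+\cl A^*$ is the real part of an element of $\cl A$, so scaling $g$ shows that $\eta\in\cl H_0$. Thus $\cl H_0$ is dense.

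Now let $\xi\in\cl H_0$, with $t$ as above. The positive functionals $\langle\Phi_0(\cdot)\xi,\xi\rangle$ and $t\tau-\langle\Phi_0(\cdot)\xi,\xi\rangle$ extend to positive functionals $s_\xi$ and $s'$ on $\cl M$. By Lemma \ref{unique}, $s_\xi+s'=t\tau$. So $s_\xi\le t\tau$, and $s_\xi$ is normal. By polarization, $\langle\Phi_0(\cdot)\xi,\eta\rangle$ has a normal extension $s_{\xi,\eta}$ for all $\xi,\eta\in\cl H_0$. It is unique because $\cl A+\cl A^*$ is weak* dense. Consequently $s_{\xi,\eta}$ is sesquilinear in $(\xi,\eta)$, and $s_{\xi,\xi}=s_\xi$ is positive of norm $\|\xi\|^2$. The formula $\langle\Phi(\cdot)\xi,\eta\rangle=s_{\xi,\eta}$ defines the required map.
\end{proof}

Fix $n$ and a column $\xi$ with entries $\xi_1,\dots,\xi_n\in\cl H_0$. For a matrix $y$ over $\cl A$ with $n$ columns, define its {\bf defect} by
$$Q(y)=\langle\Phi(y^*y)\xi,\xi\rangle-\|\pi(y)\xi\|^2 .$$
Note that $Q(y)=\sum_kQ(y_k)$, and that $Q(Vy)=Q(y)$ for every scalar isometry $V$. Our aim is to prove that $Q\ge0$.

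\begin{lemma}\label{form}
There is a constant $C>0$, independent of the number of rows, for which the following hold.
\begin{itemize}
\item[(i)] $|Q(y)-Q(y')|\le2C\|y-y'\|_2(\|y\|_2+\|y'\|_2)$. In particular, $Q$ extends continuously to matrices over $H^2$.
\item[(ii)] $Q(y-E(y))=Q(y)$.
\item[(iii)] If $u$ is a matrix over $\cl A$ with $\|u\|\le1$ and $\|\pi(u)\|\le1$, and $y$ is a matrix over $H^2$, then
$$Q(y)\le Q(uy)+C(\|y\|_2^2-\|uy\|_2^2).$$
\end{itemize}
\end{lemma}

\begin{proof}
The functionals $\langle\Phi(\cdot)\xi_j,\xi_k\rangle$ have bounded densities with respect to $\tau$. Also, Kadison's inequality gives $\|\Phi(h)\xi_j\|^2\le\langle\Phi(h^2)\xi_j,\xi_j\rangle$ for $h=h^*$. Hence there is a $C$ with
$$|\langle\Phi(z)\xi,\xi\rangle|\le C\|z\|_1\quad(z\in M_n(\cl M)),\qquad \|\pi(y)\xi\|^2\le C\|y\|_2^2 .$$
This gives (i), and it now suffices to prove (ii) and (iii) for $y$ over $\cl A$.

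If $d$ is a matrix over $\cl D$, then $\Phi(d^*y)=\pi(d)^*\pi(y)$ and $\Phi(d^*d)=\pi(d)^*\pi(d)$. So $Q(y+d)=Q(y)$, which gives (ii). In (iii) we have $\|\pi(uy)\xi\|\le\|\pi(y)\xi\|$, and therefore
$$Q(y)-Q(uy)\le\langle\Phi(y^*(1-u^*u)y)\xi,\xi\rangle\le C(\|y\|_2^2-\|uy\|_2^2).\qedhere$$
\end{proof}

For $0<\lambda\le1$ we put $Q_\lambda(y)=Q(y)+\lambda\|y\|_2^2$. A {\bf block row contraction} is a direct sum of finitely many contractions in $M_{1,n}(\cl A)$. If $\pi$ is contractive on $M_{1,n}(\cl A)$, then Lemma \ref{form}(iii) applies to every block row contraction.

For $\epsilon>0$ and a matrix $z$ over $L^2(\cl M)$ with $N$ rows, put
$$S_\epsilon(z)=\frac1N\sum_{k=1}^N\tau\Big(\log\big(1+N\epsilon^{-2}z_kz_k^*\big)\Big).$$
For matrices of the same size,
\begin{equation}\label{lip}
|S_\epsilon(z)-S_\epsilon(z')|\le\epsilon^{-1}\|z-z'\|_2 .
\end{equation}
Indeed, for bounded rows $r,r'$, the derivative of $\tau(\log(\epsilon^2+rr^*))$ in the direction $r'$ is $2\re\tau(r'r^*(\epsilon^2+rr^*)^{-1})$. Its modulus is at most $\epsilon^{-1}\|r'\|_2$. This proves \eqref{lip} for bounded matrices, and the general case follows by spectral truncation.

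\begin{lemma}\label{step}
Suppose that $\pi$ is contractive on $M_{1,n}(\cl A)$. Let $z\in M_{N,n}(\cl A)$ and $\epsilon>0$. Then $z=uo$, where $u$ is a block row contraction, $o\in M_{Nn,n}(\cl A)$, and
\begin{itemize}
\item[(i)] $\|o\|_2^2=\|z\|_2^2+n\epsilon^2$, $\ \|u^*z-o\|_2^2\le n\epsilon^2$, and $R(u^*z)=o-E(o)$,
\item[(ii)] $Q_\lambda(R(u^*z))\le Q_\lambda(z)+(C+1)n\epsilon^2-\lambda\|E(o)\|_2^2$,
\item[(iii)] $\|E(o)\|_2^2\ge n\epsilon^2\exp(S_\epsilon(z)/n)$.
\end{itemize}
If the entries of $z$ lie in $\cl A_0$, so do those of $u$.
\end{lemma}

\begin{proof}
Put $\rho=\epsilon^2/N$. By (A), choose $a_k$ invertible in $M_n(\cl A)$ with $a_k^*a_k=z_k^*z_k+\rho$. Each $z_ka_k^{-1}$ is a contraction. Let $u$ be their direct sum, and let $o$ be the column of blocks $a_k$. Then $z=uo$ and $\|o\|_2^2=\|z\|_2^2+n\epsilon^2$. The final assertion holds because $\cl A_0$ is an ideal of $\cl A$.

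The $k$-th block of $u^*z$ is $a_k-\rho(a_k^{-1})^*$. The second term is annihilated by $R$ and has operator norm at most $\rho^{1/2}$. This proves (i).

By Lemma \ref{form}, $Q(o-E(o))=Q(o)\le Q(z)+Cn\epsilon^2$. Also
$$\|o-E(o)\|_2^2=\|z\|_2^2+n\epsilon^2-\|E(o)\|_2^2 .$$
These two relations give (ii).

Finally, $\Tr\log(1+r^*r)=\tau(\log(1+rr^*))$ for every row $r$. So the arithmetic-geometric mean inequality and (B) give
$$\|E(a_k)\|_2^2\ge n\exp\Big(\frac1n\Tr\log a_k^*a_k\Big)
=n\rho\,\exp\Big(\frac1n\tau\big(\log(1+\rho^{-1}z_kz_k^*)\big)\Big).$$
Summing over $k$ and using the convexity of the exponential, we obtain (iii).
\end{proof}

\begin{defn}
For a matrix $z$ over $L^4(\cl M)$ with $N$ rows, put $m(z)=N\sum_k\|z_k\|_4^4$. A sequence $(y^{(i)})$ of matrices over $L^2(\cl M)$ is {\bf flat} if there are matrices $z^{(i)}$ of the same sizes with $\|y^{(i)}-z^{(i)}\|_2\to0$ and $\sup_i m(z^{(i)})<\infty$.
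\end{defn}

\begin{prop}\label{flat}
Suppose that $\pi$ is contractive on $M_{1,n}(\cl A)$. Let $\cl Y$ be a nonempty $\|\cdot\|_2$-bounded set of matrices over $H_0^2$ with $n$ columns. Assume that $R(u^*y)\in\cl Y$ whenever $y\in\cl Y$ and $u$ is a block row contraction with as many rows as $y$. Put $\mu=\inf_{\cl Y}Q_\lambda$. If there is a flat sequence $(y^{(i)})$ in $\cl Y$ with $Q_\lambda(y^{(i)})\to\mu$, then $\mu\ge0$.
\end{prop}

\begin{proof}
By Lemma \ref{form}(i), $\mu$ is finite. Let $y\in\cl Y$ and $\epsilon>0$, and apply Lemma \ref{step} to a matrix $z$ over $\cl A$ close to $y$. The matrix $R(u^*z)$ is within $\|z-y\|_2$ of $R(u^*y)\in\cl Y$. Letting $z\to y$, and using Lemma \ref{form}(i) and \eqref{lip}, we find
$$\mu\le Q_\lambda(y)+n\epsilon^2\big(C+1-\lambda e^{S_\epsilon(y)/n}\big).$$
Take $y=y^{(i)}$, and let $z^{(i)}$ be as in the definition of flatness, with $m(z^{(i)})\le K$. Another use of \eqref{lip} gives
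\begin{equation}\label{upper}
\limsup_i S_\epsilon(z^{(i)})\le n\log\frac{C+1}{\lambda}\qquad\text{for every }\epsilon>0 .
\end{equation}

Suppose that $\mu<0$. Since $Q_\lambda(y)\ge-2C\|y\|_2^2$, we have $\|z^{(i)}\|_2^2\ge\kappa:=|\mu|/(4C)$ for large $i$. Fix such a $z=z^{(i)}$, with $N$ rows. Let $\nu$ be the average over $k$ of the spectral distributions of $Nz_kz_k^*$. It has mean $\|z\|_2^2\ge\kappa$ and second moment $m(z)\le K$. By the Cauchy--Schwarz inequality, $\nu([\kappa/2,\infty))\ge\kappa^2/(4K)$. Hence
$$S_\epsilon(z)=\int\log(1+\epsilon^{-2}t)\,d\nu(t)\ge\frac{\kappa^2}{4K}\log\Big(1+\frac{\kappa}{2\epsilon^2}\Big).$$
For small $\epsilon$ this contradicts \eqref{upper}.
\end{proof}

We apply this to the following sets. For a contraction $x\in M_{1,n}(\cl A)$, let
$$\cl Y(x)=\{R(b^*x): N\ge1,\ b\in M_{1,N}(\cl A),\ \|b\|\le1\}.$$
This set contains $x-E(x)$. By (C), its elements satisfy $\|y\|_2\le1$ and $\|y\|_4\le c$. If $y=R(b^*x)$, then $b^*x-y$ has entries in $(H^2)^*$. So for every contractive matrix $w$ over $\cl A$ with $N$ rows,
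\begin{equation}\label{stable}
R(w^*y)=R((bw)^*x)\in\cl Y(x).
\end{equation}

The case $n=1$ removes the hypothesis on rows from Lemma \ref{step} and Proposition \ref{flat}.

\begin{cor}\label{rows}
For every $n$, $\pi$ is contractive on $M_{1,n}(\cl A)$.
\end{cor}

\begin{proof}
First take $n=1$. Let $x\in\cl A$ be a contraction, and put
$$\cl Y=\{R(b^*x):b\in\cl A,\ \|b\|\le1\}.$$
By \eqref{stable} this set has the invariance required in Proposition \ref{flat}. Every sequence in it is flat, since $m(y)=\|y\|_4^4\le c^4$. Hence $Q(x)+\lambda\ge Q_\lambda(x-E(x))\ge0$ for all $\lambda\in(0,1]$. As $\cl H_0$ is dense, we get $\pi(x)^*\pi(x)\le\Phi(x^*x)$.

The representation $a^*\mapsto\pi(a)^*$ of $\cl A^*$ has the same extension $\Phi$. So $\pi(a)\pi(a)^*\le\Phi(aa^*)$ for all $a\in\cl A$ as well. Summing over the entries of a contractive row $u$ gives $\pi(u)\pi(u)^*\le\Phi(uu^*)\le1$.
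\end{proof}

When $n>1$ the number of rows grows at each step, and a minimizing sequence need not be flat. The next property lets us make it so. Let $T$ denote the center valued trace of $\cl M$.

\begin{defn}\label{avg}
Let $F\subseteq\cl A_0$ be finite and let $\eta>0$. A unitary $v\in\cl M$ is {\bf $(F,\eta)$-slow} if, for each $a\in F$, both $av$ and $v^*a$ lie within $\|\cdot\|_2$-distance $\eta$ of $\cl A_0$. We say that $\cl A$ has the {\bf averaging property} if for all such $F$ and $\eta$, and all positive $h\in\cl M$, the element $T(h)$ lies in the $\|\cdot\|_2$-closed convex hull of
$$\{v^*hv: v\text{ is }(F,\eta)\text{-slow}\}.$$
\end{defn}

Slow unitaries need not lie in $\cl A$, so multiplying by them makes a row only approximately analytic. The following lemma corrects this.

\begin{lemma}\label{kap}
Let $r\in M_{1,n}(\cl M)$ be a contraction, and suppose that $\|r-a\|_2\le\eta\le1$ for some $a\in M_{1,n}(\cl A)$. Then there is a contraction $w\in M_{1,n}(\cl A)$ with $\|r-w\|_2\le\eta+\sqrt{3\eta}$.
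\end{lemma}

\begin{proof}
Put $h=\max(1,aa^*)$. Since $aa^*-1\le aa^*-rr^*$, we have
$$\tau(h)-1\le\|aa^*-rr^*\|_1\le3\eta .$$
By (A), write $h^{-1}=g^*g$ with $g$ invertible in $\cl A$. After multiplying $g$ on the left by a unitary in $\cl D$, we may suppose that $E(g)\ge0$. Both $g$ and $w=ga$ are contractions. By (B),
$$\tau(g)\ge\exp\tau(\log E(g))=\exp\big(-\tfrac12\tau(\log h)\big)\ge\tau(h)^{-1/2}\ge1-\tfrac32\eta .$$
Hence $\|1-g\|_2^2\le3\eta$, and $\|w-r\|_2\le\|g(a-r)\|_2+\|(g-1)r\|_2\le\eta+\sqrt{3\eta}$.
\end{proof}

\begin{thm}\label{main}
Let $\cl A\subseteq\cl M$ be a finite subdiagonal algebra with the averaging property. For a weak* continuous unital homomorphism $\pi:\cl A\to B(\cl H)$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\pi$ is contractive,
\item[(ii)] $\pi$ is completely contractive,
\item[(iii)] $\pi$ extends to a normal unital completely positive map on $\cl M$,
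\item[(iv)] there is a normal unital $*$-representation $\sigma$ of $\cl M$ on a Hilbert space containing $\cl H$ such that $\pi(a)=P_{\cl H}\sigma(a)|_{\cl H}$ for all $a\in\cl A$.
\end{itemize}
\end{thm}

\begin{proof}
Stinespring's theorem shows that (iii) implies (iv). The implications from (iv) to (ii) and from (ii) to (i) are immediate. Assume (i). Fix $n$, $\xi\in\cl H_0^n$, $\lambda\in(0,1]$ and a contraction $x\in M_{1,n}(\cl A)$. Let $\mu$ be the infimum of $Q_\lambda$ on $\cl Y(x)$. We shall construct a flat minimizing sequence.

Start with any sequence $y=y^{(i)}$ in $\cl Y(x)$ such that $Q_\lambda(y)\to\mu$. Every object chosen below depends on $i$, which we suppress. We write $p\approx q$ when $\|p-q\|_2\to0$ as $i\to\infty$.

First we factor $y$. Choose a matrix $y'$ over $\cl A_0$ with $y'\approx y$ and $\|y'\|_4\le c+1$. Write $y'=uo$ by Lemma \ref{step}, with $\epsilon=1/i$, and put
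$$f=R(u^*y')=o-E(o).$$
Both $u$ and $f$ have entries in $\cl A_0$, and $\|f\|_4\le c':=c(c+1)$. Since $f\approx R(u^*y)\in\cl Y(x)$, we have $\liminf Q_\lambda(f)\ge\mu$. Since $Q_\lambda(y')\to\mu$, Lemma \ref{step}(ii) now forces $\|E(o)\|_2\to0$. Together with Lemma \ref{step}(i), this gives
\begin{equation}\label{fy}
f\approx u^*y',\qquad uf\approx y,\qquad \|f\|_2-\|y\|_2\to0 .
\end{equation}

Next we insert slow unitaries between $u$ and $f$. Let $h=\sum_kf_kf_k^*\in\cl M$. Then $T(h)=\sum_{j=1}^nT((f^*f)_{jj})$, so
$$\|T(h)\|_2\le\sqrt n\,\|f^*f\|_2\le\sqrt n\,c'^2 .$$
Let $F$ be the set of entries of $u$ and $f$. For any $\eta>0$, the averaging property provides finitely many $(F,\eta)$-slow unitaries $v_l$ and convex coefficients $t_l$ with
\begin{equation}\label{left}
\Big\|\sum_lt_lv_l^*hv_l\Big\|_2\le\sqrt n\,c'^2+1 .
\end{equation}
Products of $v_l$ with matrices are taken entrywise. The bounded matrices $u$, $f$ and $y'$ have already been chosen, so we may take $\eta$ as small as we like in terms of them. Applying Lemma \ref{kap} to each block of $uv_l$, we then obtain block row contractions $w_l$ with
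$$\|w_l-uv_l\|_2\,(1+\|y'\|+\|f\|)\le1/i,\qquad \|R(v_l^*f)-v_l^*f\|_2\le1/i .$$
Put $g_l=R(w_l^*y)$. By \eqref{fy} we have, uniformly in $l$,
$$g_l\approx R(w_l^*y')\approx R(v_l^*u^*y')\approx R(v_l^*f)\approx v_l^*f,
\qquad w_lg_l\approx w_lv_l^*f\approx uf\approx y .$$
In particular, $\|g_l\|_2$ and $\|w_lg_l\|_2$ both differ from $\|y\|_2$ by quantities tending to $0$. Corollary \ref{rows} and Lemma \ref{form}(iii) give
$$Q(g_l)\le Q(w_lg_l)+C(\|g_l\|_2^2-\|w_lg_l\|_2^2).$$
Hence $\limsup_i\max_lQ_\lambda(g_l)\le\mu$.

Let $g$ be the column of blocks $t_l^{1/2}g_l$, and let $z$ be the column of blocks $t_l^{1/2}v_l^*f$. The row of blocks $t_l^{1/2}w_l$ is a contraction, so $g\in\cl Y(x)$ by \eqref{stable}. We also have $Q_\lambda(g)=\sum_lt_lQ_\lambda(g_l)\to\mu$ and $g\approx z$. Moreover,
$$z^*z=f^*f,\qquad \sum_kz_kz_k^*=\sum_lt_lv_l^*hv_l .$$

Finally we mix the rows. Suppose that $z$ has $q$ rows, and let $\Omega$ be the set of $q$-tuples of fourth roots of unity. Let $V$ be the scalar isometry with entries $V_{\omega,k}=|\Omega|^{-1/2}\omega_k$. Then $Vg\in\cl Y(x)$, $Q_\lambda(Vg)=Q_\lambda(g)$ and $Vg\approx Vz$. We have
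$$m(Vz)=\frac1{|\Omega|}\sum_{\omega\in\Omega}\ \sum_{j,k,r,s}\omega_j\bar\omega_k\omega_r\bar\omega_s\,\tau(z_jz_k^*z_rz_s^*).$$
Only the terms with $j=k$, $r=s$ and those with $j=s$, $k=r$ survive the average over $\omega$. The terms common to both families are nonnegative. So, by \eqref{left},
$$m(Vz)\le\Big\|\sum_kz_kz_k^*\Big\|_2^2+\|z^*z\|_2^2\le(\sqrt n\,c'^2+1)^2+c'^4 .$$
Thus the matrices $Vg$ form a flat minimizing sequence, and Proposition \ref{flat} gives $\mu\ge0$.

It follows that $Q(x)+\lambda\ge Q_\lambda(x-E(x))\ge0$. As $\lambda$ and $x$ were arbitrary, $Q\ge0$ on rows, and hence on all matrices over $\cl A$ with $n$ columns. If $p\in M_n(\cl M)$ is positive and invertible, write $p=a^*a$ by (A). Then $\langle\Phi(p)\xi,\xi\rangle\ge Q(a)\ge0$. Since $\cl H_0$ is dense and $n$ is arbitrary, $\Phi$ is completely positive. This proves (iii).
\end{proof}

It remains to verify the averaging property for flows. Let $\alpha=(\alpha_t)_{t\in\bb R}$ be a weak* continuous group of $\tau$-preserving automorphisms of $\cl M$. Its {\bf analytic algebra} $H^\infty(\alpha)$ consists of the elements whose Arveson spectrum lies in $[0,\infty)$. This is a finite subdiagonal algebra whose diagonal is the fixed point algebra \cite{KT,LM}.

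A bounded sequence $(v_k)$ in $\cl M$ is {\bf asymptotically invariant} if $\|\alpha_t(v_k)-v_k\|_2\to0$ locally uniformly in $t$. The {\bf bicentralizer} of $\alpha$ is the set of $h\in\cl M$ such that $\|hv_k-v_kh\|_2\to0$ for every such sequence. The convexity argument in the next proof is the tracial form of one used by Haagerup \cite{Ha} for modular groups.

\begin{thm}\label{flow}
If the bicentralizer of $\alpha$ is the center of $\cl M$, then $H^\infty(\alpha)$ has the averaging property. Hence conditions (i)--(iv) of Theorem \ref{main} are equivalent for its weak* continuous unital representations.
\end{thm}

\begin{proof}
Put $\cl A=H^\infty(\alpha)$. For $\delta>0$, let $\cl U_\delta$ be the set of unitaries $v$ with $\|\alpha_t(v)-v\|_2\le\delta$ for $|t|\le1$. We first show that, given $F$ and $\eta$, every $v\in\cl U_\delta$ is $(F,\eta)$-slow once $\delta$ is small.

Let $a\in\cl A_0$. Its spectral measure for the unitary group induced by $\alpha$ on $L^2(\cl M)$ is carried by $(0,\infty)$. Convolution with a suitable Schwartz function therefore gives $\gamma>0$ and $a'\in\cl M$ with spectrum in $[2\gamma,\infty)$ and $\|a-a'\|_2<\eta/2$. Choose a Schwartz function $\varphi$ with integral $1$ and Fourier transform supported in $[-\gamma,\gamma]$. For $v\in\cl U_\delta$, put $v'=\int\varphi(t)\alpha_t(v)\,dt$. Then
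$$\|v-v'\|_2\le\delta\int|\varphi(t)|(1+|t|)\,dt .$$
The elements $a'v'$ and $v'^*a'$ have spectrum in $[\gamma,\infty)$, so they lie in $\cl A_0$. They differ from $av$ and $v^*a$, respectively, by at most $\eta/2+\|a'\|\,\|v-v'\|_2$. This is less than $\eta$ for small $\delta$.

Now let $h\ge0$. Let $K_\delta$ be the $\|\cdot\|_2$-closed convex hull of $\{v^*hv:v\in\cl U_\delta\}$, and let $h_\delta$ be its element of least norm. For $k\in K_\delta$,
\begin{equation}\label{proj}
\|k-h_\delta\|_2^2\le\|k\|_2^2-\|h_\delta\|_2^2 .
\end{equation}
As $\delta\downarrow0$, the sets $K_\delta$ decrease and the norms $\|h_\delta\|_2\le\|h\|_2$ increase. By \eqref{proj}, $h_\delta$ converges to some $h_0\in\bigcap_\delta K_\delta$. This limit satisfies $0\le h_0\le\|h\|$ and $T(h_0)=T(h)$.

If $v\in\cl U_\delta$, then $v^*h_\delta v\in K_{2\delta}$, so \eqref{proj} gives
$$\|v^*h_\delta v-h_{2\delta}\|_2^2\le\|h_\delta\|_2^2-\|h_{2\delta}\|_2^2 .$$
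The right side tends to $0$ with $\delta$. Thus $h_0$ asymptotically commutes with every asymptotically invariant sequence of unitaries. The asymptotically invariant sequences form a unital C*-algebra, which is spanned by its unitaries. So $h_0$ lies in the bicentralizer, and hence it is central. We conclude that $T(h)=h_0\in K_\delta$ for every $\delta>0$.
\end{proof}

Houdayer and Marrakchi \cite{HM} proved that the bicentralizer of a flow on a II$_1$ factor with separable predual is $\bb C1$, provided that $\alpha_t$ is outer for all $t\ne0$ and the Connes spectrum $\Gamma(\alpha)$ is $\bb R$. This gives the result announced in the introduction.

\begin{cor}\label{outer}
Let $\alpha$ be an outer flow with $\Gamma(\alpha)=\bb R$ on a II$_1$ factor $\cl M$ with separable predual. Then every weak* continuous unital contractive representation of $H^\infty(\alpha)$ is completely contractive, and it dilates to a normal $*$-representation of $\cl M$. This applies in particular to every weakly mixing flow on $\cl M$.
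\end{cor}

\begin{proof}
Only the last assertion needs comment. If $\alpha$ is weakly mixing, then for $t\ne0$ the automorphism $\alpha_t$ fixes only the scalars. An inner automorphism fixes its implementing unitary, so $\alpha_t$ is outer. By ergodicity, the closed subgroup $\Gamma(\alpha)$ is the whole Arveson spectrum of $\alpha$. It is not discrete, since there are no nonscalar eigenoperators. Hence it is $\bb R$.
\end{proof}

In examples the hypothesis of Theorem \ref{flow} can often be checked by hand. Let $\cl M\cong L(\bb F_\infty)$ be generated by the free semicircular family $s(f)$, $f\in L^2(\bb R;\bb R)$, and let $\alpha$ be induced by translation. Put $f_k=k^{-1/2}\chi_{[0,k]}$. The sequence $s(f_k)$ is asymptotically invariant. Since $f_k\to0$ weakly, it is also asymptotically free from $\cl M$, and so
$$\|hs(f_k)-s(f_k)h\|_2\to\sqrt2\,\|h-\tau(h)1\|_2\qquad(h\in\cl M).$$
The bicentralizer is therefore trivial. Here the diagonal of $H^\infty(\alpha)$ is $\bb C1$ and the ambient factor is not hyperfinite.

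\begin{remark}
The averaging property entered the proof of Theorem \ref{main} only through \eqref{left}. We do not know whether the theorem holds without it. Weak* continuity was used only in Proposition \ref{bounded}, but it is essential to the method, because the defect has to be bounded in the norm of $L^2(\cl M)$.
\end{remark}

\end{document}
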